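\documentclass[reqno]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}
\usepackage{hyperref}

\newcommand{\Prob}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1, #2 \rangle}
\DeclareMathOperator{\diag}{diag}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title[Extreme eigenvalues of Laplacian random matrices]{A short proof of Poisson statistics for the extreme eigenvalues of Laplacian random matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Campbell, Luh, and O'Rourke proved that the largest eigenvalues of the Laplacian of a GOE matrix fluctuate like the largest values in a Gaussian sample, with the centering moved by $1/\sqrt{2\log n}$. Their proof, and their later proof for sub-Gaussian entries, rest on local laws for the Stieltjes transform. We give a short proof that uses no resolvents. The shift comes from a deterministic inequality, obtained by completing a square in the min-max principle, and the hypotheses of this inequality follow from textbook tail bounds.
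\end{abstract}

\maketitle

\section{Introduction}

The largest eigenvalue of a Wigner matrix with light-tailed entries has Tracy--Widom fluctuations \cite{TW,Sos}. Campbell, Luh, and O'Rourke \cite{CLO} showed that the Gumbel law appears instead when the diagonal is chosen to make every row sum to zero. This note gives an elementary proof of their theorem.

\begin{definition}
Given a real symmetric $n\times n$ matrix $A$, write $d_i := \sum_{l=1}^n A_{il}$ for its row sums. The \emph{Laplacian} of $A$ is
\[ \mathcal{L}_A := D_A - A, \qquad \text{where } D_A := \diag(d_1,\ldots,d_n). \]
\end{definition}

We take $A$ from the Gaussian Orthogonal Ensemble (GOE): its entries on and above the diagonal are independent centered Gaussians, with variance $1/n$ above the diagonal and $2/n$ on it. Bryc, Dembo, and Jiang \cite{BDJ} identified the limiting spectral distribution of $\mathcal{L}_A$, and Huang and Landon \cite{HL} studied the local statistics in the bulk. At the edge, Ding and Jiang \cite{DJ} found the leading order $\sqrt{2\log n}$ of the largest eigenvalue, and Bandeira \cite{Ban} compared this eigenvalue with the largest diagonal entry for a broad class of random Laplacians.

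Eigenvalues are listed as $\lambda_1\geq\cdots\geq\lambda_n$. Put
\begin{equation}\label{eq:constants}
a_n := \sqrt{2\log n}, \qquad b_n' := a_n - \frac{\log\log n+\log(4\pi)}{2a_n}, \qquad b_n := b_n' + \frac{1}{a_n}.
\end{equation}
The result is easiest to state for a single eigenvalue.

\begin{theorem}[Largest eigenvalue, \cite{CLO}]\label{thm:largest}
For a GOE matrix $A$ and every $x\in\R$,
\[ \lim_{n\to\infty}\Prob\big(a_n(\lambda_1(\mathcal{L}_A)-b_n)\leq x\big) = \exp(-e^{-x}). \]
\end{theorem}

The joint law is described by classical extreme value theory. Let $\Gamma_1<\Gamma_2<\cdots$ be the partial sums of independent exponential variables with mean one. The points $Y_j:=-\log\Gamma_j$ form a Poisson process on $\R$ with intensity $e^{-x}\,dx$. If $\xi_{(1)}\geq\cdots\geq\xi_{(n)}$ are the order statistics of $n$ independent standard Gaussians, then for fixed $k$,
\begin{equation}\label{eq:classical}
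\big(a_n(\xi_{(j)}-b_n')\big)_{j=1}^k \longrightarrow (Y_j)_{j=1}^k \quad\text{in distribution};
\end{equation}
see \cite[Theorems 1.5.3 and 2.3.1]{LLR}. Let $F_k$ be the distribution function of $(Y_1,\ldots,Y_k)$. It is continuous, because this vector has a density. The main theorem of \cite{CLO} is the following, and Theorem \ref{thm:largest} is its case $k=1$.

\begin{theorem}[$k$ largest eigenvalues, \cite{CLO}]\label{thm:main}
For a GOE matrix $A$, every fixed $k\geq1$, and all $x_1,\ldots,x_k\in\R$,
\[ \lim_{n\to\infty}\Prob\big(a_n(\lambda_j(\mathcal{L}_A)-b_n)\leq x_j \text{ for } 1\leq j\leq k\big) = F_k(x_1,\ldots,x_k). \]
\end{theorem}

We also record the two consequences drawn in \cite{CLO}.

\begin{corollary}[Gap distribution and Poisson limit]
Let $X_{n,j}:=a_n(\lambda_j(\mathcal{L}_A)-b_n)$. Then $X_{n,1}-X_{n,2}$ is asymptotically exponential with mean one, and $\sum_j\delta_{X_{n,j}}$ converges in distribution, in the vague topology, to $\sum_j\delta_{Y_j}$.
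\end{corollary}

\begin{proof}
The first claim holds because $Y_1-Y_2=-\log(\Gamma_1/\Gamma_2)$ and $\Gamma_1/\Gamma_2$ is uniform on $(0,1)$. For the second, let $f$ be continuous with compact support in $(c,\infty)$. The terms with $j>k$ in $\sum_j f(X_{n,j})$ vanish unless $X_{n,k+1}>c$. The probability of this event tends to $\Prob(Y_{k+1}>c)$, which is small for large $k$. Hence $\sum_j f(X_{n,j})\to\sum_j f(Y_j)$ in distribution.
\end{proof}

We know of two earlier proofs of Theorem \ref{thm:main}. The one in \cite{CLO} starts from an identity in \cite{HL} and passes to a model whose diagonal is independent of $A$. It then proves a local law for that model, using tail estimates for a free convolution, stability of a self-consistent equation, and martingale concentration. Bounds on the spacings of order statistics are used to match individual eigenvalues to diagonal entries. The recent paper \cite{CLO26}, by the same authors, extends the theorem to sub-Gaussian Wigner matrices. It dispenses with the passage to an independent diagonal, but again locates the eigenvalues through a self-consistent equation and a local law.

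The proof below needs none of these steps. It works directly with $\mathcal{L}_A$ and treats each $\lambda_j$ by the same two applications of the min-max principle. Apart from \eqref{eq:classical}, the only results it quotes are that principle, Bernstein's inequality, and the bound $\|A\|\leq3$. We do not recover the local laws, which carry finer information than Theorem \ref{thm:main} requires.

Several of the ideas are borrowed. That the eigenvalues follow the largest diagonal entries, shifted by $1/a_n$, is the discovery of \cite{CLO}; Lee and Schnelli \cite{LS} had related the top eigenvalues of certain deformed Wigner matrices to the order statistics of the diagonal. The expression $d+1/d$ is the familiar location of an outlier in a finite rank deformation \cite{CDF}. Our test vectors come from first-order perturbation theory, and completing the square is the quadratic form version of taking a Schur complement. Sorting vertices by degree and building test vectors around the extreme ones is an established method for sparse random graphs \cite{KS,ADK,DR}. What we add is the observation that, with suitable thresholds, entrywise bounds on $A$ and $A^2-I$ already give the precision $o(1/a_n)$, however $D_A$ depends on $A$.

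\section{Overview and main reduction}

Let $d_{(1)}\geq\cdots\geq d_{(n)}$ be the row sums of $A$ in decreasing order. We deduce Theorem \ref{thm:main} from the following comparison.

\begin{theorem}\label{thm:comparison}
For a GOE matrix $A$ and fixed $j\geq1$, with probability tending to one,
\[ \lambda_j(\mathcal{L}_A) = d_{(j)}+\frac{1}{a_n}+O\big(a_n^{-3/2}\big). \]
\end{theorem}

\subsection{Notation}
We write $\|\cdot\|$ for the Euclidean norm and the operator norm, $e_1,\ldots,e_n$ for the standard basis, and $\mathbf{1}$ for the all-ones vector. For $S\subset[n]:=\{1,\ldots,n\}$, $P_S$ is the orthogonal projection onto the vectors supported on $S$. Asymptotic notation refers to $n\to\infty$, and $n$ is assumed large in all probabilistic estimates.

\subsection{Proof of Theorem \ref{thm:main}}
The GOE has covariances $\E A_{ip}A_{lq}=(\delta_{il}\delta_{pq}+\delta_{iq}\delta_{lp})/n$. Therefore, for each deterministic unit vector $u$,
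\begin{equation}\label{eq:Au}
\sqrt{n}\,Au \text{ is a centered Gaussian vector with covariance } I+uu^{\mathrm{T}}.
\end{equation}
This gives the law of the largest row sums. The same covariance argument is used by Arenas-Velilla and P\'erez-Abreu in their appendix to \cite{CLO}.

\begin{lemma}\label{lem:rowsums}
For fixed $k$, the vector $\big(a_n(d_{(j)}-b_n')\big)_{j=1}^k$ converges in distribution to $(Y_j)_{j=1}^k$. In particular, $d_{(j)}-a_n\to0$ in probability for fixed $j$.
\end{lemma}

\begin{proof}
By \eqref{eq:Au} with $u=\mathbf{1}/\sqrt{n}$, the vector $(d_i)_{i=1}^n=A\mathbf{1}$ has the law of $(\xi_i+\zeta/\sqrt{n})_{i=1}^n$, where $\zeta,\xi_1,\ldots,\xi_n$ are independent standard Gaussians. A common shift preserves the ordering, and $a_n\zeta/\sqrt{n}\to0$ in probability. Now apply \eqref{eq:classical}, and note that $b_n'-a_n\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
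By Theorem \ref{thm:comparison} and \eqref{eq:constants}, with probability tending to one,
\[ a_n(\lambda_j(\mathcal{L}_A)-b_n)=a_n(d_{(j)}-b_n')+O\big(a_n^{-1/2}\big), \qquad 1\leq j\leq k. \]
The theorem follows from Lemma \ref{lem:rowsums}, Slutsky's theorem, and the continuity of $F_k$.
\end{proof}

\subsection{Overview}
The shift has a simple explanation. If $d_i$ is large, then $Ae_i$ is nearly a unit vector, and almost all of its mass lies on coordinates whose row sums are much smaller than $d_i$. On the span of $e_i$ and $-Ae_i$, the Laplacian therefore resembles $\left(\begin{smallmatrix} d_i&1\\1&0\end{smallmatrix}\right)$, whose top eigenvalue is about $d_i+1/d_i$. The next statement makes this precise. It involves no randomness and assumes no gaps between the $d_i$.

\begin{theorem}[Deterministic bound]\label{thm:det}
Let $D=\diag(d_1,\ldots,d_n)$ with $d_1\geq\cdots\geq d_n$. Let $W$ be a real symmetric matrix with $\|W\|\leq3$ such that all entries of $W$ and of $W^2-I$ lie in $[-\theta,\theta]$. Suppose $j\in[n]$ and $0\leq s\leq d_j-4$, and set
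\[ T:=\{i: d_i>d_j-3\}, \qquad S:=\{i:|d_i|>s\}, \qquad \eps:=\theta\sqrt{|S|\,|T|}. \]
If $\eps\leq1$, then
\[ \frac{1}{d_j+s+4}-2\eps \;\leq\; \lambda_j(D+W)-d_j \;\leq\; \frac{1}{d_j-s-3}+3\eps. \]
\end{theorem}

For the Laplacian, $\theta$ is $n^{-1/2}$ up to a logarithm, $|T|$ is at most $e^{O(a_n)}$, and $|S|$ is at most about $ne^{-s^2/2}$. Taking $s$ to be a multiple of $\sqrt{a_n}$ makes $\eps$ negligible while keeping $s$ much smaller than $d_j$.

\subsection{Outline}
Section \ref{sec:tools} contains the probabilistic estimates. Theorem \ref{thm:det} is proved in Section \ref{sec:det}, and Theorem \ref{thm:comparison} in Section \ref{sec:proof}. Appendix \ref{sec:appendix}, which is not needed for Theorem \ref{thm:main}, treats sub-Gaussian entries.

\section{Tools}\label{sec:tools}

We use three standard results.
\begin{itemize}[leftmargin=2em]
\item \emph{The min-max principle} \cite[Section III.1]{Bha}. Let $M$ be a real symmetric $n\times n$ matrix. If $\ip{x}{Mx}\leq t\|x\|^2$ on a subspace of dimension $n-j+1$, then $\lambda_j(M)\leq t$. If $\ip{x}{Mx}\geq t\|x\|^2$ on a subspace of dimension $j$, then $\lambda_j(M)\geq t$.
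\item \emph{Bernstein's inequality} \cite[Theorem 2.8.1]{Ver}. If $Z$ is a sum of at most $n$ independent centered variables $Z_i$ with $\E e^{|Z_i|/K}\leq2$, then $\Prob(|Z|\geq nt)\leq2e^{-cnt^2}$ for $0\leq t\leq1$, where $c>0$ depends only on $K$.
\item \emph{The norm of a Wigner matrix} \cite{BY}. If $A$ is a GOE matrix, then $\|A\|\to2$ in probability. The same holds if $\sqrt{n}A$ is symmetric with zero diagonal and has, above the diagonal, independent copies of a fixed variable with mean zero, variance one, and finite fourth moment.
\end{itemize}

\begin{lemma}\label{lem:good}
Let $A$ be a GOE matrix, and write $a=a_n$ and $\theta=a^2/\sqrt{n}$. With probability tending to one,
\begin{enumerate}[label=(\roman*)]
\item $\|A\|\leq3$;
\item all entries of $A$ and of $A^2-I$ lie in $[-\theta,\theta]$;
\item $|\{i:d_i>a-4\}|\leq e^{5a}$ and $|\{i:|d_i|>4\sqrt{a}\}|\leq ne^{-7a}$.
\end{enumerate}
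\end{lemma}

\begin{proof}
Part (i) follows from the norm limit above.

For (ii), note that $n\theta^2=4\log^2n$. Each entry of $A$ has variance at most $2/n$, so $\Prob(|A_{il}|>\theta)\leq2e^{-n\theta^2/4}=o(n^{-2})$. For a fixed unit vector $u$, \eqref{eq:Au} shows that $n\|Au\|^2$ has the law of $2\xi_1^2+\xi_2^2+\cdots+\xi_n^2$ with independent standard Gaussians $\xi_i$. Its mean is $n+1$, so Bernstein's inequality with $t=\theta/2$ gives
\[ \Prob\big(\big|\|Au\|^2-1\big|>\theta\big)=o(n^{-2}). \]
Take a union bound over the entries of $A$ and over the $n^2$ vectors $e_i$ and $u_{il}^{\pm}:=(e_i\pm e_l)/\sqrt{2}$, $i<l$. This proves (ii), since
\[ (A^2)_{ii}=\|Ae_i\|^2, \qquad (A^2)_{il}=\tfrac12\big(\|Au_{il}^+\|^2-\|Au_{il}^-\|^2\big). \]

For (iii), each $d_i$ is a centered Gaussian with variance $1+1/n$, so
\begin{equation}\label{eq:tail}
\Prob(\pm d_i>t)\leq e^{-t^2/2+t^2/(2n)}\leq2e^{-t^2/2}, \qquad 0\leq t\leq a.
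\end{equation}
As $n=e^{a^2/2}$, the expected sizes of the two sets are at most $2ne^{-(a-4)^2/2}\leq2e^{4a}$ and $4ne^{-8a}$, respectively. Markov's inequality finishes the proof.
\end{proof}

\section{Proof of Theorem \ref{thm:det}}\label{sec:det}

The definitions give $[j]\subset T\subset S$. A $p\times q$ matrix with entries in $[-\theta,\theta]$ has norm at most $\theta\sqrt{pq}$. Applying this to the $S\times T$ block of $W$ and the $T\times T$ block of $W^2-I$, we find that every $u$ supported on $T$ satisfies
\begin{equation}\label{eq:blocks}
\|P_SWu\|\leq\eps\|u\|, \qquad \big|\|Wu\|^2-\|u\|^2\big|\leq\eps\|u\|^2.
\end{equation}
Let $M:=D-d_jI+W$, so that $\lambda_j(M)=\lambda_j(D+W)-d_j$. Split $x\in\R^n$ as $x=u+y+w$, with $u$, $y$, and $w$ supported on $T$, $S\setminus T$, and $S^c$, respectively. Since $D$ is diagonal,
\begin{equation}\label{eq:form}
\ip{x}{Mx}=\ip{u}{(D-d_jI)u}+\ip{y+w}{M(y+w)}+2\ip{w}{Wu}+\ip{u+2y}{Wu}.
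\end{equation}
The vector $u+2y$ is supported on $S$, so by \eqref{eq:blocks} the last term is at most $\eps\|u+2y\|\,\|u\|$ in absolute value.

\subsection{The upper bound}
Let $x$ be a unit vector with $x_1=\cdots=x_{j-1}=0$, and put $g:=d_j-s-3\geq1$. The first term in \eqref{eq:form} is nonpositive, and the last is at most $2\eps$. For the second, we use $\|W\|\leq3$, together with $d_i\leq d_j-3$ on $S\setminus T$ and $d_i\leq s$ on $S^c$:
\[ \ip{y+w}{M(y+w)}\leq\sum_{i\notin T}(d_i-d_j+3)x_i^2\leq-g\|w\|^2. \]
Completing the square and using \eqref{eq:blocks},
\[ \ip{x}{Mx}\leq-g\|w\|^2+2\|w\|\,\|Wu\|+2\eps\leq\frac{\|Wu\|^2}{g}+2\eps\leq\frac{1}{g}+3\eps. \]
These $x$ are the unit vectors of a subspace of dimension $n-j+1$, so $\lambda_j(M)\leq1/g+3\eps$.

\subsection{The lower bound}
Put $h:=d_j+s+3\geq7$. As $u$ ranges over the span of $e_1,\ldots,e_j$, the vectors
\[ x=u+w, \qquad w:=h^{-1}P_{S^c}Wu, \]
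form a subspace of dimension $j$. Normalize $\|u\|=1$ and let $\beta:=\|P_{S^c}Wu\|^2=\|Wu\|^2-\|P_SWu\|^2$. By \eqref{eq:blocks} and $\eps\leq1$, we have $1-2\eps\leq\beta\leq2$.

Now apply \eqref{eq:form} with $y=0$. The first term is nonnegative. The second is at least $-h\|w\|^2=-\beta/h$, because $d_i\geq-s$ on $S^c$ and $\|W\|\leq3$. The third equals $2\beta/h$, and the last is at least $-\eps$. Since $\|x\|^2=1+\beta/h^2\geq1$,
\[ \frac{\ip{x}{Mx}}{\|x\|^2}\geq\frac{\beta/h}{1+\beta/h^2}-\eps\geq\frac{\beta}{h+1}-\eps\geq\frac{1}{h+1}-2\eps. \]
Hence $\lambda_j(M)\geq1/(h+1)-2\eps$. \qed

\section{Proof of Theorem \ref{thm:comparison}}\label{sec:proof}

Write $a=a_n$. By Lemmas \ref{lem:rowsums} and \ref{lem:good}, with probability tending to one, $|d_{(j)}-a|\leq1$ and statements (i)--(iii) of Lemma \ref{lem:good} hold. Fix such a realization, and relabel the coordinates so that $d_1\geq\cdots\geq d_n$. This affects neither the eigenvalues nor (i)--(iii).

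We apply Theorem \ref{thm:det} with $D=D_A$, $W=-A$, $\theta=a^2/\sqrt{n}$, and $s=4\sqrt{a}$. The hypotheses on $W$ are (i) and (ii), and $s\leq d_j-4$ for large $n$. Since $d_j-3\geq a-4$, statement (iii) gives $|T|\leq e^{5a}$ and $|S|\leq ne^{-7a}$. Thus
\[ \eps\leq\frac{a^2}{\sqrt{n}}\sqrt{ne^{-2a}}=a^2e^{-a}. \]
The denominators $d_j+s+4$ and $d_j-s-3$ are both $a+O(\sqrt{a})$. The upper and lower bounds in Theorem \ref{thm:det} are therefore both $1/a+O(a^{-3/2})$. \qed

\appendix
\section{Sub-Gaussian entries}\label{sec:appendix}

The same argument replaces the local law in \cite{CLO26}. Let $A$ be symmetric, with independent copies of $\chi/\sqrt{n}$ above the diagonal, where $\chi$ is a fixed sub-Gaussian variable with mean zero and variance one. The diagonal of $A$ does not affect $\mathcal{L}_A$, so we set it to zero. The proofs of Theorems \ref{thm:main} and \ref{thm:comparison} used the law of $A$ only through Lemmas \ref{lem:rowsums} and \ref{lem:good}. For this model, the conclusion of Lemma \ref{lem:rowsums} is proved in \cite[Section 4]{CLO26} by moderate deviations and factorial moments. It remains to check Lemma \ref{lem:good}.

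Part (i) again follows from \cite{BY}. For (ii), sub-Gaussianity gives $\Prob(|A_{il}|>\theta)=o(n^{-2})$. Moreover,
\[ n(A^2)_{ii}-(n-1)=\sum_{p\neq i}(nA_{ip}^2-1), \qquad n(A^2)_{il}=\sum_{p\neq i,l}nA_{ip}A_{lp} \quad (i\neq l) \]
are sums of independent centered variables satisfying the hypothesis of Bernstein's inequality, so the union bound applies as before. For (iii), we have $\log\E e^{r\chi}=r^2/2+O(|r|^3)$ when $|r|\leq1$. Hence, for $0\leq t\leq a_n$,
\[ \Prob(\pm d_i>t)\leq e^{-t^2}\,\E e^{\pm td_i}\leq\exp\big(-t^2/2+O(a_n^3/\sqrt{n})\big)\leq2e^{-t^2/2}. \]
This is the bound in \eqref{eq:tail}, and (iii) follows. Theorems \ref{thm:main} and \ref{thm:comparison} therefore hold for this model as well.

\begin{thebibliography}{99}

\bibitem{ADK} J.~Alt, R.~Ducatez, and A.~Knowles. Extremal eigenvalues of critical Erd\H{o}s--R\'enyi graphs. \emph{Ann. Probab.}, 49:1347--1401, 2021.

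\bibitem{BY} Z.~D. Bai and Y.~Q. Yin. Necessary and sufficient conditions for almost sure convergence of the largest eigenvalue of a Wigner matrix. \emph{Ann. Probab.}, 16:1729--1741, 1988.

\bibitem{Ban} A.~S. Bandeira. Random Laplacian matrices and convex relaxations. \emph{Found. Comput. Math.}, 18:345--379, 2018.

\bibitem{Bha} R.~Bhatia. \emph{Matrix Analysis}. Springer, 1997.

\bibitem{BDJ} W.~Bryc, A.~Dembo, and T.~Jiang. Spectral measure of large random Hankel, Markov and Toeplitz matrices. \emph{Ann. Probab.}, 34:1--38, 2006.

\bibitem{CLO} A.~Campbell, K.~Luh, and S.~O'Rourke. Extreme eigenvalues of Laplacian random matrices with Gaussian entries. With an appendix by S.~Arenas-Velilla and V.~P\'erez-Abreu. \emph{Electron. J. Probab.}, 30: Paper No.~104, 1--52, 2025. arXiv:2211.17175.

\bibitem{CLO26} A.~Campbell, K.~Luh, and S.~O'Rourke. Universality for the extreme eigenvalues of Laplacian random matrices. arXiv:2610.09076, 2026.

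\bibitem{CDF} M.~Capitaine, C.~Donati-Martin, and D.~F\'eral. The largest eigenvalues of finite rank deformation of large Wigner matrices: convergence and nonuniversality of the fluctuations. \emph{Ann. Probab.}, 37:1--47, 2009.

\bibitem{DJ} X.~Ding and T.~Jiang. Spectral distributions of adjacency and Laplacian matrices of random graphs. \emph{Ann. Appl. Probab.}, 20:2086--2117, 2010.

\bibitem{DR} R.~Ducatez and R.~Rivier. Spectral gap and embedded trees for the Laplacian of the Erd\H{o}s--R\'enyi graph. arXiv:2309.17292, 2023.

\bibitem{HL} J.~Huang and B.~Landon. Spectral statistics of sparse Erd\H{o}s--R\'enyi graph Laplacians. \emph{Ann. Inst. Henri Poincar\'e Probab. Stat.}, 56:120--154, 2020.

\bibitem{KS} M.~Krivelevich and B.~Sudakov. The largest eigenvalue of sparse random graphs. \emph{Combin. Probab. Comput.}, 12:61--72, 2003.

\bibitem{LLR} M.~R. Leadbetter, G.~Lindgren, and H.~Rootz\'en. \emph{Extremes and Related Properties of Random Sequences and Processes}. Springer, 1983.

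\bibitem{LS} J.~O. Lee and K.~Schnelli. Extremal eigenvalues and eigenvectors of deformed Wigner matrices. \emph{Probab. Theory Related Fields}, 164:165--241, 2016.

\bibitem{Sos} A.~Soshnikov. Universality at the edge of the spectrum in Wigner random matrices. \emph{Comm. Math. Phys.}, 207:697--733, 1999.

\bibitem{TW} C.~A. Tracy and H.~Widom. On orthogonal and symplectic matrix ensembles. \emph{Comm. Math. Phys.}, 177:727--754, 1996.

\bibitem{Ver} R.~Vershynin. \emph{High-Dimensional Probability}. Cambridge University Press, 2018.

\end{thebibliography}

\end{document}
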